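# Affinoids and Stein spaces are detected at infinite level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a normal rigid analytic space is affinoid as soon as it has a pro-finite cover, possibly ramified, which is affinoid perfectoid. For Galois covers we prove the same for the Stein property. Both properties are therefore shared by two spaces with a common cover at infinite level, even when the base fields have different characteristics. The proof starts from functions that exist at finite level only modulo a pseudo-uniformizer, and lifts their powers by means of an ample formal model of the trivial line bundle.

## 1. Introduction

### 1.1. History and statement

In 1957 Serre characterized affine varieties by the vanishing of coherent cohomology. His criterion gives Chevalley's theorem: the target of a finite surjection with affine source is affine. In 1967 Kiehl [Kie] proved the corresponding vanishing theorems for affinoid and quasi-Stein rigid spaces. The converse is false. Liu [Liu1, Liu2] found quasi-compact spaces without higher coherent cohomology which are not affinoid, and a non-affinoid space whose normalization is affinoid. So there is no Serre criterion for affinoids.

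Since the introduction of perfectoid spaces [Sch1], many rigid spaces are best understood through the limit of a tower of finite covers. For schemes, affineness comes down from such a limit.

**Theorem 1.1** (Thomason–Trobaugh [TT, C.6]; [Sta, Tag 01Z6]). *Let $(X_i)$ be a cofiltered system of quasi-compact quasi-separated schemes with affine transition maps. If the limit is affine, then $X_i$ is affine for large $i$.*

Is the same true for rigid spaces? The algebraic proof does not carry over. A function on a perfectoid limit lies in a completion and need not come from any $X_i$. To approximate it globally, one would want to know already that the $X_i$ are affinoid.

In practice this property is either assumed or checked by hand. In [Sch2] an affinoid presentation is part of the definition of an affinoid perfectoid object of the pro-étale site. For Shimura varieties of Hodge type, Scholze proves it for the standard charts of the period map by using the canonical subgroup [Sch3]. The same passage from infinite to finite level arises for Stein spaces, for instance in connection with the Stein conjecture in [Han]. To my knowledge no general descent theorem was available.

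Let $K$ be a complete non-archimedean field of residue characteristic $p>0$, either discretely valued or algebraically closed. In simplified form, the main result is the following.

**Theorem 1.2.** *Let $X$ be a normal quasi-separated rigid space over $K$. Let $(X_i)$ be a tower of reduced finite surjective covers of $X$ whose limit, as a diamond, is a perfectoid space $Y$.*

1. *If $Y$ is affinoid perfectoid, then $X$ is affinoid.*
2. *Suppose that $X$ is separated and the tower is Galois. If $Y$ is an increasing union of affinoid perfectoid open subsets, each a Weierstrass domain in the next, then $X$ is quasi-Stein.*

We make no smoothness assumption, and the Galois group need not be a $p$-adic Lie group. We also do not assume that functions of finite level are dense, even locally. For étale towers, normality is not needed in (1). This gives a criterion: **a reduced quasi-separated rigid space is affinoid if and only if it has an affinoid perfectoid pro-finite étale cover.** The precise statements are Theorems 6.2 and 7.2.

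### 1.2. Construction of the functions

Write $Y=\operatorname{Spa}(R,R^+)$. We choose $f_0,\dots,f_m\in R$ whose standard rational cover is so fine that each member lies over an affinoid of $X$. Over that affinoid, a norm argument approximates a power of each $f_l$ at finite level.

The approximations glue only modulo a pseudo-uniformizer $\varpi$. This is enough to define a formal model of some $X_k$ and a finite map from its reduction modulo $\varpi$ to $\mathbb P^m\times\mathbb A^r$. Building a formal model from sections that glue only modulo $\varpi$ is an idea of Scholze [Sch3], developed by Pilloni and Stroh [PS]. There the space is proper, and the charts are already known to be affinoid.

In our case $\mathcal O(1)$ lifts to a line bundle which is trivial on the generic fibre. Serre vanishing for its powers therefore bounds the torsion in $H^1$ of the structure sheaf. Raising to a $p$-power, as one does to lift a Hasse invariant, then removes the obstruction to gluing. We obtain enough global functions to map $X_k$ finitely to a polydisc.

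### 1.3. Applications to spaces with a common cover

The conditions of Theorem 1.2 can be expressed on the diamond $Y$ alone, without its structure map to the base field.

**Theorem 1.3.** *Let $X$ and $X'$ be normal separated rigid spaces over fields $K$ and $K'$ as above. Suppose they have Galois towers whose limits are isomorphic as diamonds. Then $X$ is affinoid (resp. quasi-Stein) if and only if $X'$ is.*

For example, let $C$ be algebraically closed of characteristic $0$, and let $\pi:\mathbb P^n_{C^\flat}\to\mathbb P^n_C$ be the continuous map of [Sch1]. An open subset $U\subset\mathbb P^n_C$ is affinoid (resp. quasi-Stein) if and only if $\pi^{-1}(U)$ is. We also obtain a projectivity criterion for proper spaces, Corollary 8.2.

### 1.4. Limits of the statement

Normality cannot be dropped for ramified towers: take Liu's example, then its normalization, then a perfectoid cover of the latter. Finiteness of the covers is also needed, since the Gross–Hopkins period map is an étale covering of projective space by an open ball.

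We do not prove that $\varinjlim\mathcal O(X_i)$ is dense in $\mathcal O(Y)$. We prove and use only the weaker Lemma 4.1.

### 1.5. Description of the article

Section 2 fixes the notation, and Section 3 recalls what we need on affinoid algebras and their perfectoid covers. Section 4 contains the approximation lemma. Section 5 is the technical core: it proves an affinoidness criterion that involves no tower. We deduce the affinoid case in Section 6 and the Stein case in Section 7. Section 8 gives the applications. An appendix treats descent along a single finite map.

## 2. Notation and setting

Fix a pseudo-uniformizer $\varpi\in K$ with $p\in\varpi\mathcal O_K$. A *rigid space* is a reduced qu asi-separated adic space locally of finite type over $\operatorname{Spa}(K,\mathcal O_K)$. We write $\mathbb B^s$ for the closed unit polydisc. An inequality between functions is meant at every point, of any rank.

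A *Weierstrass domain* in an affinoid or affinoid perfectoid space is a subset $\{|g_1|\le1,\dots,|g_s|\le1\}$. A rigid space is *quasi-Stein* if it is the union of an increasing sequence of affinoid open subsets, each a Weierstrass domain in the next. This is Kiehl's definition, by [BGR, §7.3.4].

**Definition 2.1.** A *tower* is a cofiltered system $(X_i)$ of rigid spaces with finite surjective transition maps, all lying over one member $X_0$. Its limit is the diamond $X_\infty=\varprojlim X_i^\diamond$. The tower is *Galois* if each $X_i$ has a finite group of $X_0$-automorphisms acting transitively on the fibres of $X_i\to X_0$.

For an open subset $U\subset X_i$, we write $U_k$ and $U_\infty$ for its preimages in $X_k$ and $X_\infty$. We use the following facts [Sch4, Lemma 11.22, Proposition 11.23, Lemma 15.6].

- We have $|X_\infty|=\varprojlim|X_i|$. Hence $|X_\infty|\to|X_i|$ is surjective, and inequalities between functions of finite level can be checked on $X_\infty$. Every quasi-compact open subset of $X_\infty$ comes from a quasi-compact open subset of some $X_i$.
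- If $X_0$ is quasi-compact, the category of finite étale covers of $X_\infty$ is the filtered colimit of those of the $X_i$.

If $X_\infty$ is representable, its structure map determines an untilt $Y$ over $K$. For every perfectoid space $T$ over $K$ we then have
$$\operatorname{Hom}(T,Y)=\varprojlim\operatorname{Hom}(T,X_i).\tag{2.1}$$
We say that the tower has *perfectoid limit* $Y$.

A *pro-finite étale cover* is a cofiltered limit of surjective finite étale covers with surjective transition maps.

**Definition 2.2.** A spatial diamond $Z$ is *potentially affinoid* if it has a pro-finite étale cover $Z'\to Z$ with $Z'$ affinoid perfectoid of characteristic $p$. A quasi-compact open subset $V\subset Z$ is *potentially Weierstrass* if $Z'$ can be chosen so that the preimage of $V$ is a Weierstrass domain.

**Remark 2.3.** An affinoid perfectoid space and its tilt have the same Weierstrass domains. One direction uses the map $g\mapsto g^\sharp$. The other is the approximation lemma [Sch1, Corollary 6.7], [KL, Corollary 3.6.7]. So Definition 2.2 can be tested on any untilt over $K$.

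## 3. Affinoids and their perfectoid covers: reminders

**Proposition 3.1.** *Let $U=\operatorname{Spa}(A,A^\circ)$ be a reduced affinoid over $K$.*

1. *The ring $A^\circ$ is bounded and $\varpi$-adically complete. For $u\in A^\circ$, the ring $\mathcal O^+(\{|u|=1\})$ is the $\varpi$-adic completion of $A^\circ[1/u]$.*
2. *Let $a_1,\dots,a_s\in A^\circ$. The map $a:U\to\mathbb B^s$ is finite if and only if $A^\circ/\varpi$ is integral over $\mathcal O_K[a_1,\dots,a_s]$. In that case $A^\circ$ is a finitely presented module over $\mathcal O^+(\mathbb B^s)$.*
3. *A morphism to $U$ which is finite over each member of an affinoid open cover of $U$ is finite, and its source is affinoid.*

*Proof.* Boundedness is in [BGR, §6.2.4]. The formula in (1) holds because $A^\circ[1/u]$ is integrally closed in $A[1/u]$.

The equivalence in (2) is [BGR, §6.3.5, Theorem 1]. The module $A^\circ$ is finitely generated by [BGR, §6.4.1]; this is the only use of the hypothesis that $K$ is discretely valued or algebraically closed. It has no $\varpi$-torsion, so it is finitely presented [Bos, §7.3].

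Statement (3) is in [BGR, §9.4.4]. ∎

The next construction is due to Colmez. We use it in the form of [SW2, Lemmas 10.1.6–10.1.7] and [Sch4, Lemma 15.3].

**Proposition 3.2.** *Let $(W_k)$ be a tower of affinoids. Put $D=\varinjlim\mathcal O(W_k)$ and $D^+=\varinjlim\mathcal O^+(W_k)$. There is a compatible filtered system of finite étale $\Gamma_\lambda$-torsors $D\to D_\lambda$, with $\Gamma_\lambda$ finite groups, with the following property.*

*Let $B^+$ be the $\varpi$-adic completion of the integral closure of $D^+$ in $\varinjlim D_\lambda$, and let $B=B^+[1/\varpi]$. Then $T=\operatorname{Spa}(B,B^+)$ is affinoid perfectoid, and $T^\diamond\to W_\infty$ is a pro-finite étale cover with group $\Gamma=\varprojlim\Gamma_\lambda$.*

*Proof.* The pair $(D^+,\varpi)$ is henselian. So $D$ and its completion have the same finite étale algebras. The cited lemmas, applied to the completion, give the $D_\lambda$ and show that $B$ is perfectoid.

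Each $D_\lambda$ comes from a finite étale cover of some $W_k$. Perfectoid rings are uniform, so a map from an affinoid perfectoid space to $T$ is the same as a compatible system of maps to these covers. This gives the last assertion. ∎

## 4. Approximation up to a power

### 4.1. The norm of an approximation

**Lemma 4.1.** *Let $(X_i)$ be a tower with perfectoid limit $Y$, and let $W\subset X_i$ be an affinoid open subset. Let $f\in\mathcal O_Y(W_\infty)$, and put $\epsilon=|\varpi^c|$ for some $c\ge1$. There are $k\ge i$, $N\ge1$ and $G\in\mathcal O(W_k)$ such that*
$$|G-f^N|\le\epsilon\cdot\max(|f|,\epsilon)^{N-1}\quad\text{on }W_\infty.\tag{4.1}$$
*One may replace $k$ by any larger index and $N$ by any multiple.*

*Proof.* Apply Proposition 3.2 to $(W_k)$. By (2.1) we obtain a surjective $\Gamma$-invariant map $T\to W_\infty\subset Y$. So the image of $f$ in $B$ is fixed by $\Gamma$.

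Choose $g\in D_\lambda$ with $g-f\in\varpi^cB^+$. Then $\sigma g-f\in\varpi^cB^+$ for all $\sigma\in\Gamma_\lambda$. Put $N=|\Gamma_\lambda|$ and
$$G=\prod_{\sigma\in\Gamma_\lambda}\sigma g\in D.$$
This element lies in some $\mathcal O(W_k)$. Expanding $\prod_\sigma(f+(\sigma g-f))$ gives (4.1) on $T$, hence on $W_\infty$. The same expansion applies to every power of $G$. ∎

### 4.2. Strategy

The power in (4.1) does not affect inequalities between valuations. So the lemma brings sufficiently small rational subsets of $Y$ down to affinoids at finite level.

It does not bring down $Y$ itself, because the functions $G$ attached to different $W$ agree only approximately. The next section shows that approximate agreement is enough.

## 5. Approximate coordinates and removal of the obstruction

In this section $X$ is a quasi-compact rigid space.

### 5.1. The sheaf $\mathcal F$

**Definition 5.1.** A *system of approximate coordinates* on $X$ consists of an affinoid open cover $U_0,\dots,U_m$ and functions
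$$G_{j,l}\in\mathcal O(U_j)\quad(0\le l\le m),\qquad H_{j,\nu}\in\mathcal O^+(U_j)\quad(1\le\nu\le r),$$
with the following properties.

- **(a)** The function $G_{j,j}$ is invertible, the quotients $u_{j,l}=G_{j,l}/G_{j,j}$ lie in $\mathcal O^+(U_j)$, and $U_j\cap U_l=\{x\in U_j:|u_{j,l}(x)|=1\}$.
- **(b)** On $U_j\cap U_{j'}$ we have $|G_{j,l}-G_{j',l}|\le|\varpi G_{j,j}|$ and $|H_{j,\nu}-H_{j',\nu}|\le|\varpi|$.
- **(c)** The map $U_j\to\mathbb B^{m+r}$ given by the $u_{j,l}$ with $l\ne j$ and the $H_{j,\nu}$ is finite.

Fix such a system. For nonempty $J\subset\{0,\dots,m\}$, put $U_J=\bigcap_{j\in J}U_j$ and $A_J=\mathcal O^+(U_J)$. By (a) and Proposition 3.1(1), $U_J$ is affinoid, and for $j\in J$,
$$A_J/\varpi=(A_j/\varpi)\,[\,u_{j,l}^{-1}:l\in J\,].\tag{5.1}$$
For $j,j'\in J$, conditions (a) and (b) show that $G_{j',j'}/G_{j,j}$ is a unit of $A_J$. They also give, modulo $\varpi A_J$,
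$$G_{j',j'}/G_{j,j}\equiv u_{j,j'},\qquad u_{j,l}\equiv u_{j,j'}u_{j',l},\qquad H_{j,\nu}\equiv H_{j',\nu}.\tag{5.2}$$

Let $S=(\mathcal O_K/\varpi)[Z_1,\dots,Z_r]$, and let $T_0,\dots,T_m$ be homogeneous coordinates on $\mathbb P^m_S$. Let $T_l/T_j$ and $Z_\nu$ act on $A_j/\varpi$ by $u_{j,l}$ and $H_{j,\nu}$. By (5.1) and (5.2), these algebras glue to a quasi-coherent sheaf of algebras $\mathcal F$ on $\mathbb P^m_S$. It is finitely presented as a module, by (c) and Proposition 3.1(2).

**Lemma 5.2.** *We have $H^i(\mathbb P^m_S,\mathcal F(n))=0$ for $i>0$ and large $n$.*

*Proof.* Polynomial rings over $\mathcal O_K/\varpi$ are coherent [Bos, §7.3]. So every finitely presented sheaf on $\mathbb P^m_S$ is a quotient of a finite sum of sheaves $\mathcal O(-a)$, with finitely presented kernel. The vanishing holds for such sums, and for all quasi-coherent sheaves when $i>m$. Descending induction on $i$ gives it for all finitely presented sheaves. ∎

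### 5.2. Bounding the obstruction

For $n\ge0$, the submodule $G_{j,j}^nA_J\subset\mathcal O(U_J)$ does not depend on $j\in J$. These submodules form a subcomplex
$$C^q(n)=\prod_{|J|=q+1}G_{j,j}^nA_J$$
of the Čech complex of $\mathcal O_X$. Its terms are $\varpi$-adically complete and have no $\varpi$-torsion. By (5.2), the rule $G_{j,j}^n\mapsto T_j^n$ identifies $C^\bullet(n)/\varpi$ with the Čech complex of $\mathcal F(n)$ for the standard cover.

**Proposition 5.3.**

1. *For large $n$, we have $H^1(C^\bullet(n))=0$, and the map $H^0(C^\bullet(n))\to H^0(\mathbb P^m_S,\mathcal F(n))$ is surjective.*
2. *Some power $\varpi^b$ kills $H^1(C^\bullet(0))$.*

*Proof.* Take $n\ge1$ as in Lemma 5.2, and let $z\in C^1(n)$ be a cocycle. We can write $z=\delta y_0+\varpi z_1$. Since there is no $\varpi$-torsion, $z_1$ is again a cocycle. Iterating gives $z=\delta(\sum_i\varpi^iy_i)$. The surjectivity follows from the long exact sequence of multiplication by $\varpi$.

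For (2), keep this $n$. Each $G_{j,j}$ is invertible on $U_j$. So there is an $a$ with
$$\varpi^aC^\bullet(0)\subset C^\bullet(n),\qquad\varpi^aC^\bullet(n)\subset C^\bullet(0).$$
Multiplication by $\varpi^{2a}$ on $H^1(C^\bullet(0))$ therefore factors through $H^1(C^\bullet(n))=0$. ∎

### 5.3. Lifting

**Theorem 5.4.** *A quasi-compact rigid space with a system of approximate coordinates is affinoid.*

*Proof.* Take $n$ and $b$ as in Proposition 5.3. Lifting the sections $T_l^n\cdot1$ of $\mathcal F(n)$ gives $G_0,\dots,G_m\in\mathcal O(X)$ with
$$|G_l-G_{j,l}^n|\le|\varpi G_{j,j}^n|\quad\text{on }U_j.\tag{5.3}$$

Next we lift the $H_{j,\nu}$. Since $p\in\varpi\mathcal O_K$, a congruence $x\equiv y\pmod{\varpi^i}$ with $i\ge1$ implies $x^p\equiv y^p\pmod{\varpi^{i+1}}$. By (b), the coboundary of the cochain $(H_{j,\nu}^{p^b})_j$ is therefore $\varpi^{b+1}z$, for a cocycle $z\in C^1(0)$. Write $\varpi^bz=\delta y$ with $y\in C^0(0)$. The functions $H_{j,\nu}^{p^b}-\varpi y_j$ glue to $H_\nu\in\mathcal O^+(X)$, and
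$$|H_\nu-H_{j,\nu}^{p^b}|\le|\varpi|\quad\text{on }U_j.\tag{5.4}$$

On $U_i$, inequality (5.3) gives $\max_l|G_l|=|G_{i,i}|^n$. This maximum is attained by $G_j$ exactly where $|u_{i,j}|=1$. So by (a), the $G_l$ have no common zero and
$$U_j=\{x\in X:|G_l(x)|\le|G_j(x)|\text{ for all }l\}.\tag{5.5}$$
Modulo $\varpi A_j$, the functions $G_l/G_j$ and $H_\nu$ are powers of $u_{j,l}$ and $H_{j,\nu}$. By (c) and Proposition 3.1(2), they define a finite map $U_j\to\mathbb B^{m+r}$.

Multiply all the $G_l$ by one power of $\varpi$, so that $|G_l|\le1$. Choose $e$ with $\max_l|G_l|>|\varpi^e|$ on $X$. Consider
$$\varphi=(G_0,\dots,G_m,H_1,\dots,H_r):X\longrightarrow\mathbb B^{m+1+r}.$$
Call the first $m+1$ coordinates of the target $w_0,\dots,w_m$. The target is covered by the rational subsets
$$B_j=\{|w_l|\le|w_j|\text{ for all }l,\ |\varpi^e|\le|w_j|\},\qquad B_*=\{|w_l|\le|\varpi^e|\text{ for all }l\}.$$

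The preimage of $B_*$ is empty. The preimage of $B_j$ is $U_j$, by (5.5). The finite map $U_j\to\mathbb B^{m+r}$ above factors through $B_j$, so $U_j\to B_j$ is finite. By Proposition 3.1(3), $\varphi$ is finite and $X$ is affinoid. ∎

## 6. Descent of affinoids

### 6.1. Construction of the coordinates

**Proposition 6.1.** *If a tower $(X_i)$ has affinoid perfectoid limit $Y=\operatorname{Spa}(R,R^+)$, then $X_k$ is affinoid for large $k$.*

*Proof.* The $X_i$ are quasi-compact, since $Y$ surjects onto them. We construct approximate coordinates on one of them.

*Choice of the functions.* Pull back an affinoid cover of $X_0$ to $Y$, and refine it by a standard rational cover [Hub1, Lemma 2.6]. We obtain $f_0,\dots,f_m\in R$ generating the unit ideal, and affinoid open subsets $W^j\subset X_0$, such that
$$Y_j:=\{|f_l|\le|f_j|\text{ for all }l\}\subset W^j_\infty.$$
Put $F=\max_l|f_l|$, and choose $c\ge0$ with $F\ge|\varpi^c|$ on $Y$.

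Fix closed immersions $t^j=(t^j_1,\dots,t^j_s):W^j\to\mathbb B^s$. The integral closure of $R^+[f_0/f_j,\dots,f_m/f_j]$ in $R[1/f_j]$ has dense image in $\mathcal O^+(Y_j)$. Hence each $t^j_\alpha$ satisfies a monic equation modulo $\varpi\mathcal O^+(Y_j)$ with coefficients in $R^+[f_0/f_j,\dots,f_m/f_j]$. These finitely many equations involve finitely many elements $h_1,\dots,h_r\in R^+$. Thus
$$t^j_\alpha\in\mathcal O^+(Y_j)/\varpi\ \text{ is integral over }\ \mathbb Z[\,h_\nu,\ f_l/f_j\,].\tag{6.1}$$

*Passage to finite level.* Apply Lemma 4.1 on each $W^j$ to all the $f_l$ and $h_\nu$, with $\epsilon=|\varpi^{c+1}|$. We may use the same $k$ and $N$ throughout. We get $G_{j,l},H_{j,\nu}\in\mathcal O(W^j_k)$ with
$$|G_{j,l}-f_l^N|\le|\varpi|F^N,\qquad|H_{j,\nu}-h_\nu^N|\le|\varpi|\qquad\text{on }W^j_\infty.\tag{6.2}$$
In particular $\max_l|G_{j,l}|=F^N$, and $|G_{j,l}|=F^N$ if and only if $|f_l|=F$. Therefore
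$$U_j=\{x\in W^j_k:|G_{j,l}(x)|\le|G_{j,j}(x)|\text{ for all }l\}$$
is a rational subset of $W^j_k$ whose preimage in $Y$ is $Y_j$. The $U_j$ cover $X_k$. Conditions (a) and (b) of Definition 5.1 can be checked on $Y$, where they follow from (6.2).

*Finiteness.* The functions $u_{j,l}$ embed $U_j$ as a closed subspace of $W^j_k\times\mathbb B^m$, and $W^j_k$ is finite over $\mathbb B^s$. So $A_j/\varpi$ is integral over $\mathcal O_K[t^j_\alpha,u_{j,l}]$, where $A_j=\mathcal O^+(U_j)$.

The map $A_j/\varpi\to\mathcal O^+(Y_j)/\varpi$ is injective, because $Y_j\to U_j$ is surjective. It sends $u_{j,l}$ to $(f_l/f_j)^N$ and $H_{j,\nu}$ to $h_\nu^N$. By (6.1), each $t^j_\alpha\in A_j/\varpi$ is integral over $\mathcal O_K[u_{j,l},H_{j,\nu}]$. Hence so is the whole of $A_j/\varpi$, and Proposition 3.1(2) gives condition (c).

By Theorem 5.4, $X_k$ is affinoid. So is every later member of the tower, being finite over $X_k$. ∎

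### 6.2. The main theorem

**Theorem 6.2.** *Let $(X_i)$ be a tower of quasi-compact rigid spaces, and let $U\subset X_0$ be a quasi-compact open subset.*

1. *The diamond $X_\infty$ is potentially affinoid if and only if $X_k$ is affinoid for large $k$.*
2. *The subset $U_\infty\subset X_\infty$ is potentially Weierstrass if and only if, for large $k$, $X_k$ is affinoid and $U_k$ is a Weierstrass domain in it.*
3. *If $X_0$ is normal, or if the maps $X_i\to X_0$ are étale, one may take $k=0$ in (1) and (2).*

*Proof.* Statement (1) is the case $U=X_0$ of (2). The "if" direction of (2) follows from Proposition 3.2 and Remark 2.3.

Conversely, let $Y\to X_\infty$ be an affinoid perfectoid pro-finite étale cover, untilted over $K$, on which the preimage of $U$ is $\{|g_1|\le1,\dots,|g_s|\le1\}$. Finite étale covers of $X_\infty$, and maps between them, come from finite level. So $Y$ is the limit of a tower whose members are finite étale covers $X'\to X_k$.

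By Proposition 6.1, one such $X'$ is affinoid. Apply Lemma 4.1 to $W=X'$ and the $g_\nu$, with $c=1$. After moving up the tower, we obtain $G_\nu\in\mathcal O(X')$ such that $|G_\nu|\le1$ exactly where $|g_\nu|\le1$. Thus the preimage of $U$ in $X'$ is a Weierstrass domain. Lemma A.1, applied to the étale map $X'\to X_k$, proves (2).

Statement (3) is Lemma A.1 applied to $X_k\to X_0$. ∎

This proves Theorem 1.2(1). Applied to a constant tower, it gives the criterion stated after Theorem 1.2.

## 7. Descent of Stein spaces

**Definition 7.1.** A locally spatial diamond is *potentially quasi-Stein* if it is the union of an increasing sequence of spatial open subsets, each potentially Weierstrass in the next.

The members of such a sequence come from higher and higher levels of a tower. The Galois hypothesis lets us bring them all down to $X_0$.

**Theorem 7.2.** *Let $(X_i)$ be a Galois tower with $X_0$ normal and separated. Then $X_0$ is quasi-Stein if and only if $X_\infty$ is potentially quasi-Stein.*

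*Proof.* The "only if" direction follows from Theorem 6.2.

Conversely, let $(Y(n))_n$ be a sequence as in Definition 7.1, and let $q:|X_\infty|\to|X_0|$ be the projection. Put
$$X(n)=\{x\in X_0:q^{-1}(x)\subset Y(n)\}.$$
These sets increase with $n$. They cover $X_0$, because the fibres of $q$ are quasi-compact.

Fix $n$. For large $k$, the subsets $Y(n)\subset Y(n+1)$ come from quasi-compact open subsets $V\subset V'$ of $X_k$. By Theorem 6.2(2), we may assume that $V'$ is affinoid and that $V=\{|g_1|\le1,\dots,|g_s|\le1\}$ with $g_\nu\in\mathcal O(V')$.

Let $\Delta$ be a finite group of $X_0$-automorphisms of $X_k$ which is transitive on the fibres. Put
$$\Omega=\bigcap_{\sigma\in\Delta}\sigma^{-1}V,\qquad\Omega'=\bigcap_{\sigma\in\Delta}\sigma^{-1}V'.$$
Since $X_k$ is separated, $\Omega'$ is affinoid. Inside it, $\Omega$ is the Weierstrass domain defined by all the $\sigma^*g_\nu$.

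By transitivity, $\Omega$ and $\Omega'$ are the preimages of $X(n)$ and $X(n+1)$. The map $X_k\to X_0$ is closed and surjective, so $X(n)$ and $X(n+1)$ are open. By Lemma A.1, $X(n+1)$ is affinoid and $X(n)$ is a Weierstrass domain in it. ∎

This proves Theorem 1.2(2).

## 8. Applications

### 8.1. Common covers and tilting

*Proof of Theorem 1.3.* Quasi-compactness can be read on the limit of a tower. The notions in Definitions 2.2 and 7.1 depend only on the diamond. Apply Theorems 6.2 and 7.2 to both towers. ∎

**Corollary 8.1.** *Let $C$ be a complete algebraically closed extension of $\mathbb Q_p$, and let $\Sigma$ be a fan. Let $\pi:X_{\Sigma,C^\flat}\to X_{\Sigma,C}$ be the continuous map of [Sch1, Theorem 8.5] between the generic fibres of the associated formal toric schemes. An open subset $U\subset X_{\Sigma,C}$ is affinoid (resp. quasi-Stein) if and only if $\pi^{-1}(U)$ is.*

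*Proof.* Toric varieties are normal and separated. The iterates of the $p$-th power map give a Galois tower over $U$. By the cited theorem, its limit is the diamond of $\pi^{-1}(U)$. Apply Theorem 1.3, with the constant tower over $\pi^{-1}(U)$. ∎

Theorem 1.3 applies in the same way to two Rapoport–Zink towers which are isomorphic at infinite level [SW1]. If one finite level of one tower is quasi-Stein, then all finite levels of both are.

### 8.2. Proper spaces

**Corollary 8.2.** *Let $(X_i)$ be a tower of proper rigid spaces with perfectoid limit $Y$. Let $\rho=[s_0:\dots:s_m]:Y\to\mathbb P^m$ be a morphism such that each $Y_j=\{|s_l|\le|s_j|\text{ for all }l\}$ is affinoid perfectoid.*

1. *For large $k$, the space $X_k$ has a formal model with projective special fibre.*
2. *If $\rho^*\mathcal O(1)$ is the pullback of a line bundle $L$ on $X_0$, then for large $k$ the space $X_k$ is projective and the pullback of $L$ to it is ample.*

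*Proof.* By Proposition 6.1, the $Y_j$ come from affinoid open subsets $U_j\subset X_k$. From here we follow the construction of [Sch3].

After increasing $k$, Lemma 4.1 gives $u_{j,l}\in A_j=\mathcal O^+(U_j)$ congruent to $(s_l/s_j)^N$ modulo $\varpi$, with $u_{j,j}=1$. By (5.1), the $\operatorname{Spf}A_j$ glue to a formal model $\mathfrak X$ of $X_k$. The $u_{j,l}$ define an affine morphism $\mathfrak X/\varpi\to\mathbb P^m_{\mathcal O_K/\varpi}$. The model is proper because $X_k$ is [Hub2, Remark 1.3.18]. So this morphism is finite, which proves (1).

For (2), repeat the proof of Lemma 4.1 on $U_j$ with coefficients in $L$. The section $s_j$ is a $\Gamma$-invariant generator of $L(U_j)\otimes B$. Choose $g\in L(U_j)\otimes D_\lambda$ with $g/s_j\in1+\varpi B^+$, and take the product of its conjugates. After enlarging $k$ and $N$, we obtain generators $e_j$ of $L^N$ on $U_j$ with $e_j/s_j^N\equiv1\pmod\varpi$.

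Proposition 5.3(1) now applies with $r=0$ and with $e_j$ in place of $G_{j,j}$. It gives global sections $G_l$ of a power of $L$ which satisfy (5.5). On $U_j$ their ratios $G_l/G_j$ are congruent to powers of the $u_{j,l}$. These sections therefore define a finite map $X_k\to\mathbb P^m$, and rigid GAGA concludes. ∎

## Appendix A

The following lemma is the usual argument with characteristic polynomials.

**Lemma A.1.** *Let $\phi:V\to U$ be a finite surjective map of rigid spaces with $V$ affinoid. Assume that $\phi$ is étale or that $U$ is normal. Then $U$ is affinoid. If $U'\subset U$ is open and $\phi^{-1}(U')$ is a Weierstrass domain in $V$, then $U'$ is a Weierstrass domain in $U$.*

*Proof.* We may assume that $U$ is connected. If $U$ is normal, replace $V$ by the closed subspace defined by the $\mathcal O_U$-torsion of $\phi_*\mathcal O_V$. This subspace is still affinoid and surjects onto $U$.

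Each $g\in\mathcal O(V)$ has a monic characteristic polynomial $P_g\in\mathcal O(U)[T]$ with $P_g(g)=0$. At a geometric point $x$ of $U$, the roots of $P_g$ are the values of $g$ on the fibre over $x$.

This is clear when $\phi$ is étale. In the normal case, work over a connected affinoid $\operatorname{Spa}(A,A^\circ)\subset U$. Let $A'$ be the corresponding finite torsion-free $A$-algebra, and let $\bar A$ be the integral closure of $A$ in an algebraic closure of its fraction field. The characteristic polynomial of $g$ over the fraction field is a product of factors $T-\sigma(g)$, for $A$-homomorphisms $\sigma:A'\to\bar A$. Its coefficients lie in $A$ by normality, and these local polynomials glue. Extending $x$ to $\bar A$ shows that every root at $x$ is a value of $g$ on the fibre. The converse follows from $P_g(g)=0$.

Choose a closed immersion $(t_1,\dots,t_s):V\to\mathbb B^s$. The coefficients of the $P_{t_\alpha}$ lie in $\mathcal O^+(U)$ and define a map $c:U\to\mathbb B^M$. The equations $P_{t_\alpha}(t_\alpha)=0$ show that $c\circ\phi$ is finite. Since $\phi$ is finite and surjective, $c$ is separated, universally closed and quasi-finite. Hence $c$ is finite [Hub2, Proposition 1.5.5], and $U$ is affinoid.

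Finally, suppose $\phi^{-1}(U')=\{|g_\nu|\le1\text{ for all }\nu\}$. A point lies in $U'$ exactly when all roots of all the $P_{g_\nu}$ at that point have absolute value at most $1$. This holds exactly when all their coefficients do. So $U'$ is a Weierstrass domain. ∎
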